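\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Cont}{{\mathcal C}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\st}{\operatorname{St}}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\sc #1}}

\begin{document}

\title[Approximation that preserves the topological type]{Differentiable approximation of continuous definable maps that preserves the topological type}
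\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbone proved that a continuous map $f$ with compact domain, definable in an o-minimal structure, can be approximated by definable $\Cont^p$ maps with the same image. We prove that the approximating map can be taken of the form $f\circ\phi$, where $\phi$ is a definable $\Cont^p$ homeomorphism of the domain onto itself, close to the identity. Thus the whole topological type of $f$ is kept. The result holds in the strong topology on every locally compact domain, for definable and for locally definable maps, and it fails without local compactness. The main new tool is a triangulation whose \emph{inverse} is of class $\Cont^p$.
\end{abstract}

\maketitle

\section{Introduction}

When a continuous map is replaced by a smoother one, one would like to lose as little of its geometry as possible. The theorems of Weierstrass and Whitney provide approximations with values in a Euclidean space or in a manifold. They do not apply to singular targets, and they control neither the image nor the fibres. For tame maps much more can be done.

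We fix an o-minimal structure on the real field (see \cite{vD,vDM}) and an integer $p\geq1$. A map on a definable set $X\subset\R^n$ is \textit{definable of class $\Cont^p$} if it is the restriction of a definable $\Cont^p$ map on an open set. A locally compact set $X\subset\R^n$ is \textit{locally definable} if each of its points has a definable neighbourhood in $X$. A subset of such an $X$, or a map on $X$, is \textit{locally definable} if its trace on every compact definable subset of $X$ is definable. A map on $X$ is \textit{locally definable of class $\Cont^p$} if it is the restriction of a locally definable $\Cont^p$ map on an open set. By partitions of unity, this last condition is local. For compact $X$ the word `locally' can be dropped everywhere.

Triangulations $h:|K|\to X$ of class $\Cont^1$ were constructed by Ohmoto and Shiota \cite{os} and by Czapla and Paw\l{}ucki \cite{cp}. Paw\l{}ucki \cite{p1,p2} reached the class $\Cont^p$; see \cite{fgp} for the class $\Cont^\infty$ in low dimensions. Fernando and Ghiloni \cite{fg1,fg2} showed that such triangulations lead to approximation theorems with singular targets. In this way one approximates a continuous definable map $f$ by $\Cont^p$ maps $g$ with $g(X)\subset f(X)$. Carbone turned this inclusion into an equality.

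\begin{thm}[{\cite[Thm.1.4]{ca1}}]\label{carbone}
Let $X\subset\R^n$ be compact and definable, $f:X\to\R^m$ continuous and definable, and $\veps>0$. Some definable $\Cont^p$ map $g:X\to\R^m$ satisfies $|f-g|<\veps$ and $g(X)=f(X)$.
\end{thm}

He later extended this theorem to the strong Whitney topology and to locally definable maps whose domain and image are locally compact and locally definable \cite[Thm.1.2]{ca2}. These results do not control the fibres of $g$. For instance, the proof of Theorem \ref{carbone} uses maps that collapse open sets, so $g$ need not be injective when $f$ is. The following problem asks to keep all the topology of $f$.

\begin{prob}\label{problem}
Given a continuous definable map $f:X\to\R^m$, is there a homeomorphism $\phi:X\to X$, close to the identity, such that $f\circ\phi$ is of class $\Cont^p$?
\end{prob}

If $X$ is a compact polyhedron, Paw\l{}ucki's theorem gives a positive answer. For other sets it changes the domain: it provides $h:|K|\to X$ with $f\circ h$ of class $\Cont^p$, but no differentiable way from $X$ to $|K|$. Moreover, some hypothesis on $X$ is needed.

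\begin{example}\label{slit}
Let $X:=\mathbb C\setminus(-\infty,0)$ and $Y:=\{\operatorname{Re}z>0\}\cup\{0\}$. The principal square root $f:X\to Y$ is a semialgebraic homeomorphism. We claim: \textit{No homeomorphism $g:X\to Y$ extends continuously to a closed disc $D$ centred at $0$.} Hence no map $f\circ\phi$ is of class $\Cont^1$.

We have $g(0)=0$, as $0$ is the only point where $X$ or $Y$ fails to be locally compact. Suppose that $\bar g$ is such an extension. As $g^{-1}$ is continuous, $\bar g$ maps the interval $D\setminus X$ into $\cl(Y)\setminus Y=i\R\setminus\{0\}$, hence into one half-axis. But the compact set $\bar g(D)$ contains a neighbourhood of $0$ in $Y$, so it meets both half-axes. This is a contradiction.
\end{example}

Our main theorem solves Problem \ref{problem} for all locally compact domains.

\begin{thm}\label{main}
Let $X\subset\R^n$ be a locally compact definable set and $\Ee$ a finite family of definable subsets of $X$. Let $f:X\to\R^m$ and $\veps:X\to(0,+\infty)$ be continuous and definable. Then there is a homeomorphism $\phi:X\to X$ such that:
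\begin{itemize}
\item[(i)] $\phi$ and $g:=f\circ\phi$ are definable of class $\Cont^p$;
\item[(ii)] $|\phi(x)-x|<\veps(x)$ and $|g(x)-f(x)|<\veps(x)$ for all $x\in X$;
\item[(iii)] $\phi(E)=E$ for all $E\in\Ee$.
\end{itemize}
The same holds with `locally definable' in place of `definable' and `locally finite' in place of `finite'. In this case $\veps$ may be any positive continuous function.
\end{thm}

Clearly $g(X)=f(X)$. So Theorem \ref{main} contains the main theorems of \cite{ca1,ca2}, which we do not use, and it needs no assumption on the image. In addition, $g(E)=f(E)$ for $E\in\Ee$, and $g^{-1}(B)$ is homeomorphic to $f^{-1}(B)$ for every $B\subset\R^m$. The map $g$ is injective, open, proper or a covering of its image exactly when $f$ is. We single out one case.

\begin{cor}
Every definable homeomorphism $X\to Y$ between locally compact definable sets can be approximated, within any positive continuous definable function, by definable homeomorphisms $X\to Y$ of class $\Cont^p$. The same holds in the locally definable setting.
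\end{cor}

Here and below, the inverse of a homeomorphism of class $\Cont^p$ is only required to be continuous. Theorem \ref{main} is false without local compactness, by Example \ref{slit}. It is also false for $p=\infty$: if $f(x)=\max\{x,0\}$ on $\R$, then $f\circ\phi$ is never analytic, so it is never both semialgebraic and $\Cont^\infty$. Finally, one may wish to have $\phi=\id$ away from the singular points of $f$. This can be achieved when $X$ is open (Proposition \ref{smooth}), but not in general (Example \ref{rigid}).

The proof has two ingredients. The first is a smoothing theorem on polyhedra in which the homeomorphism is arbitrarily small and has prescribed support. We derive it in \S\ref{s3} by applying Paw\l{}ucki's theorem in families. The second, proved in \S\ref{s4}, is the missing passage from $X$ to a polyhedron.

\begin{thm}[Triangulations with differentiable inverse]\label{cotri}
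Let $X\subset\R^n$ be locally compact and locally definable, and let $\Ee$ be a locally finite family of locally definable subsets of $X$. There are a locally finite simplicial complex $K$ and a locally definable homeomorphism $\lambda:X\to|K|$ of class $\Cont^p$ that maps each $E\in\Ee$ onto a union of open simplices. If $X$ is compact, then $K$ is finite and $\lambda$ is definable.
\end{thm}

\section{Preliminaries}

This section fixes the notation and gathers known tools. We use without further mention $\Cont^p$ cell decomposition, definable choice, the triangulation theorem and the definable Tietze extension theorem \cite{vD}. We also use the following consequence of the mean value theorem. If a function is $\Cont^p$ on an open set $O$, vanishes outside $O$, and its derivatives of order $\leq p$ tend to $0$ at the boundary points of $O$, then it is $\Cont^p$.

\subsection{Simplicial complexes}

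A \textit{complex} is a countable abstract simplicial complex $K$ in which each vertex lies in finitely many simplices. Its vertex set is $K_\bullet$ and its barycentric subdivision is $\sd(K)$. We always use the realization
$$
|K|:=\Big\{(x_v)\in[0,1]^{K_\bullet}:\ \sum_vx_v=1,\ \{v:x_v>0\}\in K\Big\}
$$
with the Euclidean distance. The \textit{open simplex} $\mathring\sigma$ consists of the points with $\{v:x_v>0\}=\sigma$. The open stars $\st(v):=\{x_v>0\}$ cover $|K|$, and each lies in a finite-dimensional coordinate space. So local definability and the class $\Cont^p$ make sense for continuous maps from or to $|K|$, and both are stable under composition.

We call a locally definable homeomorphism $\lambda=(\lambda_v):X\to|K|$ of class $\Cont^p$ a \textit{cotriangulation}. It is \textit{compatible} with $E$ if $\lambda(E)$ is a union of open simplices. If moreover $E$ is closed in $X$, then $\lambda|_E$ is a cotriangulation of $E$.

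\subsection{Paw\l{}ucki's desingularization}

We need the following part of the strict $\Cont^p$-refinement theorem. It matters for us that it holds over every real closed field.

\begin{thm}[{\cite[\S1]{p1}}]\label{paw}
In an o-minimal expansion of a real closed field $R$, let $Q\subset R^d$ be the union of a finite geometric simplicial complex and $F:Q\to R^m$ a continuous definable map. There is a definable homeomorphism $\varphi$ of $Q$, mapping each simplex onto itself, such that $\varphi$ and $F\circ\varphi$ are of class $\Cont^p$.
\end{thm}

\subsection{Small and flat functions}\label{small}

Let $\delta_0>0$ be a function on a metric space that is locally bounded away from $0$. Then $\delta(x):=\inf_y(\delta_0(y)+\dist(x,y))$ is a positive $1$-Lipschitz minorant of $\delta_0$, definable if $\delta_0$ is. It follows that for continuous $F$ and $e>0$ there is a continuous $\delta>0$, definable if the data are, such that
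\begin{equation}\label{modulus}
\dist(x',x)<\delta(x)\ \Longrightarrow\ |F(x')-F(x)|<e(x).
\end{equation}
On an open definable set, continuous definable functions can be approximated by definable $\Cont^p$ functions within any positive continuous definable function \cite{es}. So there a definable $\delta_0$ also has a positive definable $\Cont^p$ minorant. Recall also that every closed definable subset of $\R^k$ is the zero set of a definable $\Cont^p$ function \cite[App.C]{vDM}.

Let $\Theta$ be the set of definable $\Cont^p$ functions $\theta:\R\to\R$ that vanish on $(-\infty,0]$ and map $[0,+\infty)$ homeomorphically onto itself. The next lemma is a variant of results in \cite[App.C]{vDM}.

\begin{lem}\label{flat}
{\rm(i)} For every definable $\kappa:(0,1)\to(0,+\infty)$ there is $\theta\in\Theta$ with $|\theta^{(k)}(t)|\leq\kappa(t)$ for $0\le k\leq p$ and all small $t>0$.

{\rm(ii)} Let $h:\R^k\to\R$ be a definable $\Cont^p$ function with $\{h>0\}$ bounded. Let $I,I'$ be open intervals with $I'$ relatively compact in $I$, and let $g_1,\dots,g_s$ be definable $\Cont^p$ functions on $\{h>0\}\times I$. There is $\theta\in\Theta$ such that all the functions $\theta(h(x))g_i(x,y)$, extended by zero, are $\Cont^p$ on $\R^k\times I'$.
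\end{lem}
\begin{proof}
(i) For small $t>0$ the function $u:=\min\{\kappa(t),t\}$ is $\Cont^p$ and $u'>0$. If a definable function $w$ tends to $0$ as $t\to0^+$, then so does $tw'$, since otherwise $w$ would be unbounded. By induction $t^ku^{(k)}\to0$. Hence the derivatives of order $\leq p$ of $(tu)^{p+1}$ are $o(u)$. Prolong this germ to an element of $\Theta$.

(ii) Let $M(t)\geq1$ be a definable bound for the derivatives of order $\leq p$ of the $g_i$ on the compact set $\{h\geq t\}\times\cl(I')$. Apply (i) to $t/M(t)$. The derivatives of order $\leq p$ of $\theta(h)g_i$ are then $O(h)$ as $h\to0^+$.
\end{proof}

\subsection{Families of differentiable functions}

The following fibrewise principle is known; see the appendix of Fornasiero and Kaplan \cite{fk}. We prove it in the form that we need.

\begin{lem}\label{joint}
Let $T\subset\R^b$ and $O\subset\R^d$ be open and let $G:T\times O\to\R$ be definable. If $G(t,\cdot)$ is $\Cont^p$ for every $t$, then $G$ is $\Cont^p$ on $T'\times O$ for some dense open definable $T'\subset T$.
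\end{lem}
\begin{proof}
To \textit{shrink} $T$ means to pass to a dense open definable subset. A definable function that is continuous in $z\in O$ becomes continuous after shrinking $T$. This is \cite[Cor.6.2.4]{vD}, applied after composing with a semialgebraic homeomorphism $\R\to(-1,1)$. Write $\partial$ for one of the operators $\partial/\partial t_i$.

We first note: \textit{If $h:T\times(0,1)\to\R$ is definable and $h(t,s)\to h_0(t)\in\R$ as $s\to0$ for all $t$, then, after shrinking $T$, $h$ is $\Cont^1$ near $(t,s)$ for small $s$ and $\partial h(t,s)\to\partial h_0(t)$.} Indeed, by cell decomposition every open box in $T$ contains an open box $T_1$ such that $h$ and $h_0$ are $\Cont^1$ on some $T_1\times(0,s_1)$. If the convergence failed on an open set, we could also arrange that $|\partial(h-h_0)|\geq c>0$ there. By the mean value theorem, this contradicts $h-h_0\to0$.

Let $p=1$. Take a dense open definable set $W\subset T\times O$ on which $G$ is $\Cont^1$. Shrink $T$ so that $G$ and $D_zG$ are continuous and every fibre $W_t$ is dense in $O$. Suppose that, for all $t$ in an open box, $\partial G(t,\cdot)|_{W_t}$ has no finite limit at some point $\zeta(t)\in O$. On a smaller box we may assume that $\zeta$ and $G(t,\zeta(t))$ are definable and $\Cont^1$. Put
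$$
L(t):=\partial[G(t,\zeta(t))]-D_zG(t,\zeta(t))\,\partial\zeta(t).
$$
Choose definably $c(t)>0$ and $z(t,s)\in W_t$ with $|z(t,s)-\zeta(t)|<s$ and $|(\partial G)(t,z(t,s))-L(t)|\geq c(t)$. By the chain rule and the previous paragraph, for some $t$ we have
$$
(\partial G)(t,z(t,s))=\partial[G(t,z(t,s))]-D_zG(t,z(t,s))\,\partial z(t,s)\longrightarrow L(t),
$$
a contradiction. So, after shrinking $T$, $\partial G|_W$ has a definable extension $H$ that is continuous in $z$. After shrinking again, $H$ is continuous. The increment of $G$ along a segment parallel to the $t_i$-axis is the integral of $H$ whenever the segment has only finitely many points outside $W$. Such segments are dense, so the same holds for all segments. Thus $\partial G=H$ everywhere, and $G$ is $\Cont^1$.

For $p>1$, shrink $T$ so that all $\partial_z^\alpha G$ with $|\alpha|<p$ are $\Cont^1$. By Schwarz's theorem on mixed derivatives, all first derivatives of $G$ are then $\Cont^{p-1}$ in $z$. We conclude by induction on $p$.
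\end{proof}

\section{Smoothing by small homeomorphisms of polyhedra}\label{s3}

Affine functions $\ell_1,\dots,\ell_k$ have \textit{normal crossings} if, at each point, those that vanish have linearly independent differentials. We allow $k=0$. The main example is given by the coordinates on the hyperplane $\{\sum_v x_v=1\}$ of $\R^{K_\bullet}$, for a finite complex $K$. A bijection of this hyperplane that preserves the signs (positive, zero or negative) of the coordinates maps each open simplex of $K$ onto itself. This section is devoted to the following statement and to its version for infinite complexes.

\begin{prop}\label{smooth}
Let $\ell_1,\dots,\ell_k$ be affine functions on $\R^N$ with normal crossings. Let $Z\subset U\subset\Omega\subset\R^N$ be definable, with $U$ and $\Omega$ open and $Z$ closed in $\Omega$. Let $F:\Omega\to\R^m$ and $\veps:\Omega\to(0,+\infty)$ be continuous and definable, with $F$ of class $\Cont^p$ outside $Z$. There is a definable homeomorphism $\varphi$ of $\Omega$ such that:
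\begin{itemize}
\item $\varphi$ and $F\circ\varphi$ are of class $\Cont^p$;
\item $\varphi$ preserves the signs of $\ell_1,\dots,\ell_k$;
\item $|\varphi-\id|<\veps$, and $\varphi=\id$ outside $U$.
\end{itemize}
\end{prop}

\subsection{The local model}

Let $d\geq1$ and $Q:=[-1,1]^d$. Functions of one variable act on $\R^d$ coordinatewise. Fix an odd integer $q>p$ and put $P(z):=(z_1^q,\dots,z_d^q)$. The first lemma is a differentiable form of the Alexander trick.

\begin{lem}\label{cut}
Let $\varphi_0$ be a definable $\Cont^p$ homeomorphism of $Q$ that preserves the signs of all $z_i$ and $z_i\pm1$. There is a definable $\Cont^p$ homeomorphism $\varphi$ of $\R^d$ that preserves the signs of the $z_i$, is the identity outside $[-6,6]^d$, and equals $\varphi_0\circ P$ on $(-\frac12,\frac12)^d$. If $\varphi_0$ varies in a definable family, then so does $\varphi$.
\end{lem}
\begin{proof}
All auxiliary functions below are semialgebraic and independent of $\varphi_0$, which gives the last assertion. All the homeomorphisms will preserve the signs of the coordinates.

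\step{Step 1. Extension.} Let $r:\R^d\to Q$ be the nearest point retraction. The map $\varphi_1:=\varphi_0\circ r+\id-r$ satisfies $r\circ\varphi_1=\varphi_0\circ r$. It is a homeomorphism of $\R^d$, whose inverse is given by the same formula with $\varphi_0^{-1}$. Let $\omega$ be an odd $\Cont^p$ homeomorphism of $\R$ that is the identity on $[-\frac12,\frac12]$ and outside $(-2,2)$, with $\omega(1)=1$ and $\omega'(1)=\dots=\omega^{(p)}(1)=0$. Then $r\circ\omega$ is $\Cont^p$, hence so is $\varphi_2:=\varphi_1\circ\omega$.

The homeomorphism $\varphi_2$ leaves unchanged every coordinate of modulus $\geq2$, and keeps the others in $(-2,2)$. The map
$$
\Delta:=\varphi_2-\id=(\varphi_0-\id)\circ r\circ\omega+(\omega-\id)
$$
is bounded, and $\partial\Delta/\partial z_i=0$ where $|z_i|\geq2$.

\step{Step 2. Compact support.} Let $\chi(z):=\prod_i\chi_0(z_i)$, where $\chi_0:\R\to[0,1]$ is $\Cont^p$, equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. For $0<s\leq1$ the homeomorphism $z\mapsto s\varphi_2(z/s)=z+s\Delta(z/s)$ preserves $\chi$, by Step 1. Define
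$$
\varphi_3(z):=z+\chi(z)^q\Delta\big(z/\chi(z)^q\big)\ \text{ if }\chi(z)>0,\qquad \varphi_3(z):=z\ \text{ otherwise}.
$$
This map is continuous, maps each level set of $\chi$ bijectively onto itself, and is the identity outside $[-3,3]^d$. So it is a homeomorphism. It equals $\varphi_0$ on $[-\frac12,\frac12]^d$.

We claim: \textit{$\varphi_3\circ P$ is of class $\Cont^p$.} Put $D:=\Delta\circ P$. Let $E(z,\tau):=\tau^qD(z/\tau)$ for $\tau>0$ and $E(z,\tau):=0$ for $\tau\leq0$. For $\tau>0$, a derivative of $E$ of order $j\leq p$ is a linear combination of terms $\tau^{q-j}w^\alpha\partial^\beta D(w)$, where $w=z/\tau$, $\alpha\leq\beta$ and $|\beta|\leq j$. As $\partial D/\partial w_i=0$ for $|w_i|\geq2$, the functions $w^\alpha\partial^\beta D(w)$ are bounded. So $E$ is $\Cont^p$. The claim follows from $\varphi_3(P(z))=P(z)+E(z,\chi(P(z)))$.

\step{Step 3. Conclusion.} Let $\pi$ be an odd $\Cont^p$ homeomorphism of $\R$ with $\pi(x)=x^q$ if $|x^q|\leq4$ and $\pi(x)=x$ if $|x|\geq5$. Let $\chi_1:\R\to[0,1]$ be $\Cont^p$, equal to $1$ on $[-5,5]$ and to $0$ outside $[-6,6]$. Let $\Pi_i$ be the map that changes only the coordinate $z_i$, replacing it by
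$$
z_i+(\pi(z_i)-z_i)\prod_{j\neq i}\chi_1(z_j).
$$
This is a convex combination of two increasing odd homeomorphisms in the variable $z_i$. Hence $\Pi:=\Pi_1\circ\dots\circ\Pi_d$ is a $\Cont^p$ homeomorphism. It is the identity outside $[-6,6]^d$ and acts as $\pi$ on $[-5,5]^d$. The homeomorphism $\varphi:=\varphi_3\circ\Pi$ equals $\varphi_3\circ P$ on $\Pi^{-1}((-4,4)^d)$ and equals $\Pi$ on $\Pi^{-1}(\R^d\setminus[-3,3]^d)$. These open sets cover $\R^d$, so $\varphi$ is as required.
\end{proof}

\begin{lem}\label{family}
Let $T\subset\R^b$ be open and $G:T\times Q\to\R^m$ continuous and definable. There are a dense open definable $T'\subset T$ and a definable $\Cont^p$ homeomorphism $\Phi(t,z)=(t,\varphi_t(z))$ of $T'\times\R^d$ with the following properties: $\Phi$ preserves the signs of the $z_i$, it is the identity outside $T'\times[-6,6]^d$, and $G\circ\Phi$ is $\Cont^p$ near $T'\times\{0\}$.
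\end{lem}
\begin{proof}
Subdivide $Q$ into simplices, compatibly with the coordinate hyperplanes. Let $R$ be an elementary extension of our structure and $t\in T(R)$. Theorem \ref{paw} gives an $R$-definable $\Cont^p$ map $\varphi_0$ on a neighbourhood of $Q(R)$ whose restriction to $Q(R)$ is a homeomorphism as in Lemma \ref{cut}, and such that $G(t,\varphi_0(\cdot))$ is $\Cont^p$ in the interior of $Q(R)$. For a fixed formula defining $\varphi_0$, these properties are a first-order condition on $t$ and on the parameters of the formula. By the compactness theorem, finitely many formulas suffice for all $t$. By definable choice we get a definable family $(\varphi_{0,t})_{t\in T}$ of such maps over $\R$.

Let $(\varphi_t)$ be the family given by Lemma \ref{cut}. Apply Lemma \ref{joint} to the components of $\varphi_t(z)$ on $T\times\R^d$, and to those of $G(t,\varphi_t(z))$ on $T\times(-\frac12,\frac12)^d$. This gives $T'$. The map $\Phi$ is a proper continuous bijection of $T'\times\R^d$, hence a homeomorphism.
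\end{proof}

\subsection{Proof of Proposition \ref{smooth}}

We lower the dimension of $Z$ by placing the local model in thin neighbourhoods of its largest cells.

\begin{proof}
By \S\ref{small} we may assume that $\veps$ is $1$-Lipschitz. Replacing $Z$ by the set of points near which $F$ is not $\Cont^p$, we may assume $b:=\dim Z<N$. We argue by induction on $b$. If $Z=\varnothing$, take $\varphi=\id$. Otherwise put $d:=N-b$.

\step{Step 1. The largest cells.} Partition $Z$ according to the signs of the $\ell_i$. For each part choose affine coordinates that include the $\ell_i$ vanishing on it, and decompose the part into $\Cont^p$ cells in these coordinates. From each cell of dimension $b$ remove the closure of the rest of $Z$. We obtain finitely many disjoint sets $S$, open in $Z$, whose union has complement of dimension $<b$ in $Z$. In suitable affine coordinates $(t,z)\in\R^b\times\R^d$, each $S$ is the graph of a definable $\Cont^p$ map $\gamma$ on an open set $T$, and each $\ell_i$ that vanishes on $S$ is one of the coordinates $z_j$. The other $\ell_i$ have no zero on $S$.

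Choose a definable $\Cont^p$ function $\eta>0$ on $T$ such that $\Gamma(t,z):=(t,\gamma(t)+\eta(t)z)$ maps $T\times Q$ into $\Omega$. Lemma \ref{family}, applied to $F\circ\Gamma$, gives $T'$ and $\Phi$. Let $S'$ be the part of $S$ over $T'$. The set $Z':=Z\setminus\bigcup_SS'$ is closed in $\Omega$ and has dimension $<b$.

\step{Step 2. Thin neighbourhoods.} For $x\in S'$ consider the distance from $x$ to the union of $Z\setminus S'$, of $\R^N\setminus U$, and of the sets $\{\ell_i=0\}$ that do not contain $S$. Let $r(x)$ be the minimum of this distance and $\veps(x)$. The function $r$ is positive and continuous on $S'$. Let $\rho:\R\to(-1,1)$ be an odd semialgebraic $\Cont^p$ diffeomorphism that is the identity near $0$. For a definable $\Cont^p$ function $\delta:T'\to(0,1]$ put
$$
\Psi(t,z):=\Gamma\big(t,\delta(t)\rho(z/\delta(t))\big),\qquad(t,z)\in T'\times\R^d.
$$
We take $\delta$ so small that
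\begin{equation}\label{thin}
|\Psi(t,z)-\Psi(t,0)|\leq\tfrac18r(\Psi(t,0))\quad\text{for all }(t,z).
\end{equation}
Then $\Psi$ is a $\Cont^p$ diffeomorphism onto an open set $H_S\subset U$ with $H_S\cap Z=S'$, and $\Psi=\Gamma$ near $T'\times\{0\}$. The sets $H_S$ are pairwise disjoint. Indeed, a common point would give distinct $x_1\in S_1'$ and $x_2\in S_2'$ with $|x_1-x_2|\leq\frac18(r(x_1)+r(x_2))\leq\frac14|x_1-x_2|$.

Define $\psi:=\Psi\circ\Phi\circ\Psi^{-1}$ on each $H_S$ and $\psi:=\id$ elsewhere. This is a definable bijection of $\Omega$ that fixes $Z$ pointwise. It preserves the sign of each $\ell_i$, because this sign is either that of some $z_j$ or is constant on each slice $\Psi(\{t\}\times\R^d)$. If $y=\Psi(t,z)$ and $x=\Psi(t,0)$, then $\veps(y)\geq\frac78\veps(x)$, so
\begin{equation}\label{move}
|\psi^{\pm1}(y)-y|\leq\tfrac14r(x)<\tfrac13\veps(y).
\end{equation}

\step{Step 3. Regularity.} We claim: \textit{$\psi$ is a homeomorphism, and both $\psi$ and $F\circ\psi$ are $\Cont^p$ outside $Z'$.}

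Let $y\in\Omega\setminus H_S$ be the limit of points $y_j=\Psi(t_j,z_j)\in H_S$ that are moved by $\psi$. Then $z_j\in[-6,6]^d$, and the points $x_j:=\Psi(t_j,0)$ are bounded, since $|x_j-y_j|\leq\veps(y_j)/7$. Let $x$ be the limit of a subsequence of $(x_j)$. If $x\in S'$, then $y\in H_S$, which is excluded. So $x$ lies in $\cl(S')\setminus S'\subset Z'\cup(\R^N\setminus\Omega)$. Along the subsequence $r(x_j)\leq|x_j-x|\to0$, and \eqref{thin} gives $x=y$. Thus $x_j\to y$, $y\in Z'$ and $r(x_j)\to0$. By \eqref{move}, $\psi^{\pm1}(y_j)\to y$.

Hence $\psi$ is a homeomorphism, and it is the identity near each point outside $Z'\cup\bigcup_SH_S$. So $\psi$ is $\Cont^p$ outside $Z'$, and $F\circ\psi$ is $\Cont^p$ outside $Z$. Near $T'\times\{0\}$ we have $F\circ\psi\circ\Psi=F\circ\Gamma\circ\Phi$, so $F\circ\psi$ is also $\Cont^p$ near $S'$. This proves the claim.

\step{Step 4. Conclusion.} Apply the induction hypothesis to $(\psi,F\circ\psi)$, $Z'$, $U$ and $\veps/3$, and call the result $\varphi'$. Put $\varphi:=\psi\circ\varphi'$. By \eqref{move},
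$$
|\varphi(x)-x|<\tfrac13\veps(\varphi'(x))+\tfrac13\veps(x)\leq\tfrac79\veps(x).
$$
The other properties are immediate.
\end{proof}

\begin{cor}\label{poly}
Let $K$ be a complex and $(F_i)$ a family of continuous locally definable functions on $|K|$ whose supports form a locally finite family. Let $\delta>0$ be continuous on $|K|$. There is a locally definable homeomorphism $\varphi$ of $|K|$, mapping each open simplex onto itself, such that $|\varphi-\id|<\delta$ and all $F_i\circ\varphi$ are of class $\Cont^p$.
\end{cor}
\begin{proof}
Enumerate the vertices as $v_1,v_2,\dots$ Let $K_j$ be the finite subcomplex spanned by the vertices at distance $\leq2$ from $v_j$ in the $1$-skeleton. Let $s_j$ be the sum of the coordinates of the vertices at distance $\leq1$ from $v_j$. Then $s_j=1$ on $\st(v_j)$ and $s_j=0$ on $|K|\setminus|K_j|$. Let $A_j$ be the affine span of $|K_j|$.

We construct homeomorphisms $\varphi_1,\varphi_2,\dots$ of $|K|$ that preserve the open simplices. Given the first $j-1$, only finitely many of the functions $F_i\circ\varphi_1\circ\dots\circ\varphi_{j-1}$ are not identically zero on $|K_j|$. Extend their restrictions to $|K_j|$ to a continuous definable map $G$ on $A_j$. Apply Proposition \ref{smooth} on $A_j$ to $\max\{2s_j-1,0\}\,G$ and to the coordinate functions, with
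$$
Z=\{s_j\geq\tfrac12\},\qquad U=\{s_j>\tfrac13\},\qquad\veps=2^{-j}\min_{|K_j|}\delta.
$$
Restrict the result to $|K_j|$ and extend it by the identity. We get a $\Cont^p$ homeomorphism $\varphi_j$ of $|K|$ such that all $F_i\circ\varphi_1\circ\dots\circ\varphi_j$ are $\Cont^p$ on $\st(v_j)$. This remains true after composing with later maps, which are $\Cont^p$ and preserve $\st(v_j)$.

Each finite subcomplex is invariant under all $\varphi_j$, and is fixed pointwise by all but finitely many. So $\varphi:=\lim_j\varphi_1\circ\dots\circ\varphi_j$ is a locally definable homeomorphism, and all $F_i\circ\varphi$ are $\Cont^p$. If $x\in\mathring\sigma$, then $\varphi_j$ moves points of $\mathring\sigma$ only when $\sigma\in K_j$, and then by less than $2^{-j}\delta(x)$. Hence $|\varphi(x)-x|<\delta(x)$.
\end{proof}

\section{Triangulations with differentiable inverse}\label{s4}

We now prove Theorem \ref{cotri}. The outline is that of the classical triangulation by projection \cite[Ch.8]{vD}. There, the band between two graphs is straightened by a map that is affine on vertical lines. We replace this map by a differentiable one. The next lemma makes this possible even though the graphs are only continuous.

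\begin{lem}\label{ramp}
Let $B\subset\R^k$ be an open ball and $\xi:\cl(B)\to\R$ continuous and definable. There is a definable $\Cont^p$ function $\alpha:B\times(-2,2)\to[0,+\infty)$ such that, for every $x$, $\alpha(x,\cdot)$ vanishes on $\{y\leq\xi(x)\}$ and is strictly increasing on $\{y\geq\xi(x)\}$.
\end{lem}
\begin{proof}
For $t>0$ let $\kappa(t)$ be the minimum of $1$ and of the numbers $|x-x'|^2$ with $\xi(x)-\xi(x')\geq t$. By uniform continuity $\kappa$ is positive, and it is nondecreasing. Take $\theta$ from Lemma \ref{flat}(i). After multiplying $\theta$ by a small positive constant we have
\begin{equation}\label{osc}
\theta(\xi(x)-\xi(x'))\leq|x-x'|^2\quad\text{for all }x,x'\in B.
\end{equation}

Partition $B$ into finitely many $\Cont^p$ cells $S$ on which $\xi$ is $\Cont^p$. Each $S$ is a graph over an open subset of a coordinate space. So there is a definable $\Cont^p$ retraction $\rho:O_S\to S$ of an open neighbourhood $O_S\subset B$. The function
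$$
\alpha_S(x,y):=\theta\Big(\theta\big(y-\xi(\rho(x))\big)-|x-\rho(x)|^2\Big)
$$
is $\Cont^p$ on $O_S\times\R$ and nondecreasing in $y$. By \eqref{osc} it vanishes for $y\leq\xi(x)$. If $x\in S$, it equals $\theta(\theta(y-\xi(x)))$, which is strictly increasing for $y\geq\xi(x)$.

Let $h_S\geq0$ be a definable $\Cont^p$ function on $\R^k$ with $\{h_S>0\}=O_S$. By Lemma \ref{flat}(ii) there is $\theta_S\in\Theta$ such that $\theta_S(h_S)\alpha_S$, extended by zero, is $\Cont^p$ on $B\times(-2,2)$. Take $\alpha:=\sum_S\theta_S(h_S)\alpha_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cotri}]
The assertion about compact $X$ follows from the rest. We divide the argument into six steps.

\step{Step 1. Initial reduction.} Call a closed set $X\subset\R^n$ \textit{narrow} if there is a line $\ell$ through $0$ such that $\dist(x,\ell)=o(|x|)$ as $|x|\to\infty$ in $X$. Any $X$ as in the theorem carries a proper locally definable $\Cont^p$ function $r\geq0$, obtained from a partition of unity. The map $x\mapsto(r(x)+|x|^2,x)$ is a $\Cont^p$ homeomorphism of $X$ onto a narrow locally definable subset of $\R^{n+1}$. So it suffices to treat narrow sets $X\subset\R^n$. We do this by induction on $n$.

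We may assume $X\in\Ee$. Let $Z\subset X$ be the union of the boundaries in $\R^n$ of the members of $\Ee$. It is closed, and its intersection with any cube is definable of dimension $<n$.

If $n=1$, then $Z$ is contained in a strictly increasing sequence $(c_j)_{j\in\mathbb Z}$ that is unbounded in both directions. Let $\beta_j$ be a semialgebraic $\Cont^p$ function that equals $0$ up to $c_{j-1}$, equals $1$ from $c_j$ on, and is strictly increasing in between. The functions $\beta_j-\beta_{j+1}$ form a cotriangulation of $\R$ compatible with $\Ee$. We restrict it to $X$.

\step{Step 2. Projection.} Let $n\geq2$. For a definable set of dimension $<n$, the directions all of whose lines meet it in finite sets form a dense definable subset of the sphere \cite[Ch.7, (4.2)]{vD}. This subset contains a dense open set. By Baire's theorem, some direction other than $\ell$ has this property for all the sets $Z\cap[-k,k]^n$. Take it as the last axis, and let $\pi:\R^n\to\R^{n-1}$ be the projection.

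As $X$ is narrow, there is $c>0$ with $|\pi(x)|\geq c|x|$ for large $x\in X$. So $\pi|_X$ is proper, $Y:=\pi(X)$ is narrow and locally definable, and $\pi|_Z$ has finite fibres. Applying a semialgebraic $\Cont^p$ diffeomorphism $\R\to(0,1)$ to the last coordinate, we may assume $X\subset Y\times(0,1)$. By properness $X$ remains closed. We are reduced to showing: \textit{$Y\times[0,1]$ has a cotriangulation compatible with $\Ee$.}

Let $C\subset\R^{n-1}$ be a closed unit cube of the integer grid. By cell decomposition and a definable triangulation of $C$, the compact set $Z\cap\pi^{-1}(C)$ is a finite union of graphs of continuous definable functions on images of open simplices. At a point of the closure of its domain, the limit values of such a function form an interval. This interval lies in a finite fibre of $Z$, so the function extends continuously. Extend it further to a continuous definable function $\R^{n-1}\to[0,1]$ that equals $1$ at distance $\geq1$ from $C$.

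Do this for all $C$, and arrange the values at each point in increasing order, padding the list with $1$'s. We obtain continuous locally definable functions
$$
0=:\xi_0\leq\xi_1\leq\xi_2\leq\dots\leq1
$$
on $Y$ whose graphs cover $Z$. On each compact set, $\xi_i=1$ for large $i$.

\step{Step 3. The base.} For $i\geq0$ and $E\in\Ee$ consider the subsets
$$
G_i:=\{\xi_i<\xi_{i+1}\},\quad\{x:(x,\xi_i(x))\in E\},\quad\big\{x:\big(x,\tfrac12(\xi_i(x)+\xi_{i+1}(x))\big)\in E\big\}
$$
of $Y$. They form a locally finite family. By induction there is a cotriangulation $\lambda:Y\to|K|$ compatible with them.

Let $\iota:|K|\to|\sd(K)|$ be the canonical piecewise affine homeomorphism. Apply Corollary \ref{poly} to its coordinates, and replace $\lambda$ by $\iota\circ\varphi\circ\lambda$ and $K$ by $\sd(K)$. Now each closed set $Y\setminus G_i$ corresponds to a full subcomplex, that is, one that contains every simplex whose vertices it contains. So, if $V_i$ is the set of vertices in $\lambda(G_i)$, then
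\begin{equation}\label{full}
G_i=\bigcup_{v\in V_i}\{\lambda_v>0\}.
\end{equation}

Put $S_\sigma:=\lambda^{-1}(\mathring\sigma)$ for $\sigma\in K$. An open vertical segment between consecutive $\xi_i$ misses the boundary of every $E\in\Ee$. Therefore: \textit{Over $S_\sigma$, each graph of a $\xi_i$, and each open band between consecutive graphs, is contained in $E$ or disjoint from $E$.}

\step{Step 4. Elementary layers.} Order $K_\bullet$ linearly, and order $J:=\{(i,v):v\in V_i\}$ lexicographically. The set $J_v$ of the elements of $J$ with second entry $v$ is finite. For $j=(i,v)$ define
$$
t_j:=(\xi_{i+1}-\xi_i)\frac{\lambda_v}{\sum_{w\in V_i}\lambda_w}\ \text{ on }G_i,\qquad t_j:=0\ \text{ on }Y\setminus G_i.
$$
By \eqref{full}, $t_j$ is well defined and continuous, and $\{t_j>0\}=\{\lambda_v>0\}$. The supports of the $t_j$ form a locally finite family, and $\sum_{v\in V_i}t_{(i,v)}=\xi_{i+1}-\xi_i$. Put $a_j:=\sum_{j'<j}t_{j'}$ and $b_j:=a_j+t_j$.

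Fix $\sigma\in K$ and list $\bigcup_{v\in\sigma}J_v$ as $j_1<\dots<j_M$. These are the indices with $t_j>0$ on $S_\sigma$. So on $S_\sigma$ there are functions $0=c_0<c_1<\dots<c_M=1$ with $a_{j_r}=c_{r-1}$ and $b_{j_r}=c_r$. Each $\xi_i|_{S_\sigma}$ is one of them. We call the graphs of the $c_r$, and the open bands between consecutive ones, the \textit{pieces} over $S_\sigma$. The pieces partition $Y\times[0,1]$, and by Step 3 every $E\in\Ee$ is a union of pieces.

\step{Step 5. Crossing a layer differentiably.} Fix a vertex $v$. As $\lambda_v$ has compact support, it extends to a definable $\Cont^p$ function $h$ on $\R^{n-1}$ with support in an open ball $B$. For $j\in J_v$, extend $a_j$ and $t_j$ continuously and definably from $Y\cap\cl(B)$ to $\cl(B)$. Replacing $t_j$ by $|t_j|+\dist(\cdot,Y\cap\cl(B))$, we get $a_j<b_j=a_j+t_j$ on $\{h>0\}$.

Let $\alpha_j^+$ and $\alpha_j^-$ be given by Lemma \ref{ramp} for $a_j$ and $-b_j$. The function
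$$
\beta_j(x,y):=\frac{\alpha_j^+(x,y)}{\alpha_j^+(x,y)+\alpha_j^-(x,-y)}
$$
is definable and $\Cont^p$ on $\{h>0\}\times(-2,2)$. It equals $0$ for $y\leq a_j(x)$, equals $1$ for $y\geq b_j(x)$, and is strictly increasing in between. By Lemma \ref{flat}(ii) there is $\theta_v\in\Theta$ such that $\theta_v(\lambda_v)\beta_j$, extended by zero, is $\Cont^p$ on $Y\times[0,1]$ for all $j\in J_v$.

Consider the map $(x_v)\mapsto\big(\theta_v(x_v)/\sum_w\theta_w(x_w)\big)$ of $|K|$. It sends each open simplex bijectively onto itself, because for $(x'_v)\in\mathring\sigma$ there is exactly one $c>0$ with $\sum_{v\in\sigma}\theta_v^{-1}(cx'_v)=1$. So it is a $\Cont^p$ homeomorphism. We compose $\lambda$ with it, keeping the functions $a_j,b_j,\beta_j$ as they are. The sets $S_\sigma$ do not change, and we have achieved: \textit{$\lambda_v\beta_j$, extended by zero, is $\Cont^p$ on $Y\times[0,1]$ for all $v$ and all $j\in J_v$.}

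\step{Step 6. Splitting the vertices.} Let $m_v:=\#J_v$. Write $\beta_{v,1},\dots,\beta_{v,m_v}$ for the $\beta_j$ with $j\in J_v$, in increasing order of $j$. Put $\beta_{v,0}:=1$ and $\beta_{v,m_v+1}:=0$. Define locally definable $\Cont^p$ functions on $Y\times[0,1]$ by
$$
\mu_{(v,k)}(x,y):=\lambda_v(x)\big(\beta_{v,k}(x,y)-\beta_{v,k+1}(x,y)\big),\qquad0\leq k\leq m_v.
$$

Fix $\sigma$ and use the notation of Step 4. For $0\leq r\leq M$ put
$$
k_v(r):=\#(J_v\cap\{j_1,\dots,j_r\}),\qquad\sigma_r:=\{(v,k_v(r)):v\in\sigma\}.
$$
Let $L$ consist of all the sets $\sigma_r$ and $\sigma_{r-1}\cup\sigma_r$, for $\sigma\in K$. These sets are pairwise distinct. Deleting an element from one of them leaves either the empty set or a set of the same kind, attached to $\sigma$ or to a face of $\sigma$. So $L$ is a complex.

On the graph of $c_r$ we have $\beta_{j_s}=1$ for $s\leq r$ and $\beta_{j_s}=0$ for $s>r$. The nonzero coordinates of $\mu$ there are $\mu_{(v,k_v(r))}=\lambda_v$, for $v\in\sigma$. Hence $\mu$ maps this graph bijectively onto the open simplex of $\sigma_r$.

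Now consider the band between $c_{r-1}$ and $c_r$, and let $j_r\in J_w$. The only difference is that $\lambda_w$ is split into
$$
\mu_{(w,k_w(r)-1)}=\lambda_w(1-\beta_{j_r})\quad\text{and}\quad\mu_{(w,k_w(r))}=\lambda_w\beta_{j_r}.
$$
The function $\beta_{j_r}$ maps each vertical segment of the band bijectively onto $(0,1)$. Hence $\mu$ maps the band bijectively onto the open simplex of $\sigma_{r-1}\cup\sigma_r$.

Thus $\mu:Y\times[0,1]\to|L|$ is a continuous bijection. It is proper, because $\sum_k\mu_{(v,k)}=\lambda_v$ and $\lambda$ is a homeomorphism. So $\mu$ is a cotriangulation that sends the pieces onto the open simplices. It is therefore compatible with $\Ee$.
\end{proof}

\section{Differentiable approximation that preserves the topological type}

It remains to transport the smoothing homeomorphisms of \S\ref{s3} to $X$ by means of Theorem \ref{cotri}. The inverse of the cotriangulation need not be differentiable, so we smooth it together with $f$.

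\begin{proof}[Proof of Theorem \ref{main}]
\step{The locally definable case.} Let $\lambda:X\to|K|$ be a cotriangulation compatible with $\Ee$. Put
$$
F:=(\lambda^{-1},f\circ\lambda^{-1}):|K|\to\R^{n+m},\qquad e:=\veps\circ\lambda^{-1},
$$
and choose $\delta$ as in \eqref{modulus}. Let $\varphi$ be given by Corollary \ref{poly} for $\delta$ and the components of $F$. The homeomorphism $\phi:=\lambda^{-1}\circ\varphi\circ\lambda$ of $X$ satisfies (iii), and
\begin{equation}\label{final}
(\phi,f\circ\phi)=(F\circ\varphi)\circ\lambda.
\end{equation}
The right-hand side is a composition of two locally definable $\Cont^p$ maps, which gives (i). Property (ii) follows from \eqref{modulus}.

\step{The definable case.} Let $\iota:\R^n\to(-1,1)^n$ be a semialgebraic $\Cont^p$ diffeomorphism. Take a cotriangulation of the compact set $\cl(\iota(X))$ compatible with $\iota(X)$ and with all $\iota(E)$, $E\in\Ee$. Its complex $K$ is finite. Composing with $\iota$, we get a definable homeomorphism $\lambda$ of $X$ onto a union $Y$ of open simplices of $K$. Let $A$ be the affine span of $|K|$. Using the orthogonal projection onto $A$, we see that $\lambda$ extends to a definable $\Cont^p$ map $\widehat\lambda$ from an open neighbourhood of $X$ into $A$.

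As $X$ is locally compact, $\iota(X)$ is open in its closure. So $Y$ is open in $|K|$. Hence $\Omega:=A\setminus(|K|\setminus Y)$ is open in $A$, and $Y$ is closed in $\Omega$. Define $F$ and $e$ on $Y$ as before, and extend them continuously and definably to $\Omega$. Replacing $e$ by $|e|+\dist(\cdot,Y)$, we keep it positive. Choose a definable $\delta$ on $\Omega$ as in \eqref{modulus}.

Apply Proposition \ref{smooth} to $F$, $\delta$ and the coordinate functions on $A$, with $Z=U=\Omega$. The resulting $\varphi$ preserves each open simplex in $Y$. So $\phi:=\lambda^{-1}\circ\varphi\circ\lambda$ is a definable homeomorphism of $X$ that satisfies (ii), (iii) and \eqref{final}. Finally, $(F\circ\varphi)\circ\widehat\lambda$ is a definable $\Cont^p$ extension of $(\phi,f\circ\phi)$ to the open set $\widehat\lambda^{-1}(\Omega)$.
\end{proof}

\begin{remark}
Let $X$ be any definable set, and suppose that $f$ has a continuous definable extension to an open set $\Omega\supset X$. Theorem \ref{main}, applied on $\Omega$ with $\Ee=\{X\}$, gives a definable homeomorphism $\phi$ of $X$ with $f\circ\phi$ of class $\Cont^p$. So the obstruction of Example \ref{slit} is the only one: \textit{A continuous definable map can be made definable of class $\Cont^p$ by a definable homeomorphism of its domain if and only if such a homeomorphism can make it extend continuously and definably to an open set.}
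\end{remark}

Our last example shows that the control of the support in Proposition \ref{smooth} has no analogue on singular domains.

\begin{example}\label{rigid}
Let $p\geq3$. Let $C\subset\{x\geq0\}\subset\R^2$ be the union of the three half-branches $y=0$, $y=x^2$ and $y=x^2+x^3$. Put $X:=C\times[-2,2]$ and
$$
f(x,y,t):=\big(x,\,y,\,t,\,\sqrt x\,\max\{1-t^2,0\}\big).
$$
This map is linear near $(0,0,2)$. We claim: \textit{If $\phi$ is a homeomorphism of $X$ and $f\circ\phi$ is $\Cont^p$, then $\phi$ is not the identity near $(0,0,2)$.}

Suppose that it is. Then $\phi=(a,b,c)$ preserves the axis $x=y=0$ and each of the three sheets, and it has a $\Cont^3$ extension. Fix $t$ and put $\alpha:=\partial_xa(0,0,t)$ and $\gamma:=\partial_yb(0,0,t)$. We have $b(x,0,t)=0$ for $x\geq0$. So along $y=x^2+kx^3$, for $k=0,1$, Taylor's formula gives
$$
a=\alpha x+\alpha_1x^2+O(x^3),\qquad b=\gamma x^2+(k\gamma+\gamma_1)x^3+o(x^3),
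$$
with $\alpha_1$ and $\gamma_1$ independent of $k$. The identities $b=a^2+ka^3$ for $k=0,1$ yield $\gamma=\alpha^2$ and $\gamma=\alpha^3$. Hence $\alpha\in\{0,1\}$. As $\alpha$ is continuous in $t$ and equals $1$ at $t=2$, it is identically $1$. Choose $t_0$ with $c(0,0,t_0)=0$. The last component of $f(\phi(x,0,t_0))$ is then asymptotic to $\sqrt x$ as $x\to0^+$, so $f\circ\phi$ is not even $\Cont^1$.
\end{example}

\end{document}
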